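\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{font=\upshape}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbf B}
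\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}

\title[Plurigenera and the canonical base locus]{Invariance of plurigenera when one fiber is K\"ahler along the canonical base locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study flat proper families whose central fiber has canonical singularities and lies in Fujiki's class $\mathcal C$. No condition is imposed on the other fibers, and they may fail to lie in $\mathcal C$. Assuming that good minimal models of compact K\"ahler manifolds exist, we show that the plurigenera are locally constant as soon as the central fiber is K\"ahler along the stable base locus of its canonical divisor. Even this is not needed along those connected components of the base locus that lie in an exceptional set. The proof transplants part of a K\"ahler minimal model program to the non-K\"ahler fiber. It ends with an unconditional extension of the theorem of Levine and Koll\'ar--Mori from terminal to canonical singularities. The case of an arbitrary central fiber in class $\mathcal C$ is not settled.
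\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a normal compact complex variety $X$ with canonical singularities, the \emph{plurigenera}
\[
P_m(X)=\dim_\C H^0\bigl(X,\omega_X^{[m]}\bigr),\qquad m\ge1,
\]
depend only on the bimeromorphic class of $X$. Siu proved that they are constant in smooth projective families \cite{Siu98,Siu02}, and conjectured the same for families of compact K\"ahler manifolds. Li--Rao \cite{LR26} and Hu--Liu \cite{HL26} have recently deduced this conjecture from the K\"ahler minimal model program and abundance. Locally on the base, their arguments need only one K\"ahler fiber.

Being K\"ahler is not a bimeromorphic property. The natural hypothesis for a bimeromorphic invariant is rather that the fiber lie in \emph{Fujiki's class $\mathcal C$}, that is, that it be bimeromorphic to a compact K\"ahler manifold. Koll\'ar suggested that this should suffice for fibers of general type and for fibers with semiample canonical divisor. The two suggestions have the following common form.

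\begin{conjecture}[{cf.\ \cite[Comments 1.3 and the comments after Conjecture 17]{Kol21}}]\label{conj}
Let $\pi\colon\cX\to\Delta$ be a flat proper morphism onto a disk. If $X_0$ has canonical singularities and lies in class $\mathcal C$, then for every $m\ge1$ the function $t\mapsto P_m(X_t)$ is constant near $0$.
\end{conjecture}

The class $\mathcal C$ is not stable under small deformations \cite{Cam91,LP92}. For nodal threefolds stability fails even when the canonical divisor is trivial \cite{Fri91}. Thus Conjecture~\ref{conj} concerns families whose general fibers need not have any K\"ahler model.

\subsection{Main results}

We prove Conjecture~\ref{conj} under a hypothesis on the \emph{stable base locus} $\B(K_{X_0})$, the common zero set of all sections of the invertible sheaves among the $\omega_{X_0}^{[m]}$. We use the K\"ahler minimal model program in the following form.

\begin{assumption}\label{ass}
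If $Y$ is a compact K\"ahler manifold with $\kappa(Y)\ge0$, then there is a finite sequence of $K$-negative divisorial contractions and flips $Y\dashrightarrow M$ with $K_M$ semiample.
\end{assumption}

By \cite[Theorem 1.4]{LR26} this follows from the existence of good divisorial Zariski decompositions. It also follows from \cite[Theorem 1.1 and Corollary 1.2]{HW26}, where the corollary rests on the recently announced abundance theorem. For $Y$ of general type it is a theorem \cite{BCHM10}.

\begin{definition}\label{def}
Let $X$ be a normal compact complex variety.
\begin{enumerate}[label=(\roman*)]
\item $X$ is \emph{K\"ahler along} a compact subset $W$ if there are a compact K\"ahler manifold $Y$ and a dominant, generically finite meromorphic map $Y\dashrightarrow X$ which maps some open subset of $Y$ isomorphically onto a neighbourhood of $W$.
\item A closed analytic subset $\Sigma\subsetneq X$ is \emph{exceptional} if there are a proper bimeromorphic morphism $f\colon X\to Z$ onto a normal space and a finite set $S\subset Z$ such that $\Sigma=f^{-1}(S)$ and $f$ is an isomorphism over $Z\setminus S$. We allow $\Sigma=\emptyset$, and the singularities of $Z$ are arbitrary.
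\end{enumerate}
\end{definition}

For example, a compact manifold is K\"ahler along $W$ if it carries a K\"ahler current with analytic singularities that is smooth near $W$. A smooth proper algebraic space is K\"ahler along $W$ if $W$ has a quasi-projective \'etale neighbourhood.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $\pi\colon\cX\to\Delta$ be flat and proper, and let $X_0$ be a variety in class $\mathcal C$ with canonical singularities. Suppose that there is an exceptional set $\Sigma\subset X_0$ such that, for every connected component $W$ of $\B(K_{X_0})$,
\begin{enumerate}[label=(\alph*)]
\item either $W\subset\Sigma$,
\item or $W\cap\Sigma=\emptyset$ and $X_0$ is K\"ahler along $W$.
\end{enumerate}
Then, under Assumption~\ref{ass}, for every $m\ge1$ the function $t\mapsto P_m(X_t)$ is constant near $0$. If $X_0$ is of general type, Assumption~\ref{ass} is not needed.
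\end{theorem}

Different components of the base locus may use different K\"ahler manifolds. When $X_0$ is itself a K\"ahler manifold we recover the main theorem of \cite{LR26}. At the other extreme the base locus is empty, and here the result is unconditional.

\begin{theorem}[Theorem~\ref{thm:semiample}]\label{thm:intro-semiample}
Conjecture~\ref{conj} holds if $K_{X_0}$ is semiample.
\end{theorem}

This is \cite[Conjecture 17]{Kol21} over a disk, together with its extension to class $\mathcal C$. For terminal singularities it is due to Levine and Koll\'ar--Mori \cite{Lev83,Lev85,KM92}; see \cite[Theorem 4.1]{LR26}.

Theorem~\ref{thm:intro-main} applies to geometric transitions, a standard source of manifolds outside $\mathcal C$.

\begin{corollary}\label{cor:transition}
Under Assumption~\ref{ass}, let $Y$ be a compact K\"ahler manifold and let $\mu\colon Y\to X_0$ be a crepant bimeromorphic morphism onto a normal space, not necessarily K\"ahler. If the exceptional locus of $\mu$ does not meet $\B(K_Y)$, then in every flat deformation of $X_0$ over a disk and for every $m\ge1$ we have $P_m(X_t)=P_m(Y)$ for small $t$.
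\end{corollary}

In particular, a conifold transition of a K\"ahler threefold along curves disjoint from the canonical base locus preserves the plurigenera.

These results fall short of Conjecture~\ref{conj}. We do not treat a component of the base locus that is not contained in an exceptional set and along which $X_0$ is not K\"ahler, even when $X_0$ is a smooth threefold of general type. See Remark~\ref{rem:limits}.

\subsection{Strategy of the proofs}

Koll\'ar's method \cite{Kol21} runs a minimal model program on the central fiber and extends each step to the family. No such program is available on a general variety in class $\mathcal C$, so we borrow one. Let $W$ be a component of the base locus as in (b), and let $Y$ be as in Definition~\ref{def}. The pluricanonical forms of $X_0$ pull back to $Y$ and have no common zero on a punctured neighbourhood of $W$. A $K_Y$-minimal model program never touches this punctured neighbourhood, so its action near $W$ is separated from its action on the rest of $Y$. We cut out the part near $W$ and glue it into $X_0$ (Proposition~\ref{prop:transplant}).

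The components as in (a) are removed in a single step. The contraction of $\Sigma$ need not be projective, and its target need not deform with $X_0$. Nevertheless the total space admits a contraction near $\Sigma$, and the relative canonical model of that contraction has the expected central fiber (Proposition~\ref{prop:step}).

After these operations the canonical divisor of the central fiber is nonnegative on curves, and hence semiample. The singularities may now be canonical in codimension two, which is why Theorem~\ref{thm:intro-semiample} is needed. To prove it, we extract a root of a general pluricanonical form over the smooth locus. The obstruction to lifting a section by one order then vanishes in the de Rham cohomology of an open manifold, since that cohomology is unchanged by infinitesimal deformations. The obstruction has logarithmic poles, so Deligne's degeneration theorem shows that it is zero.

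\subsection{Recent progress on invariance of plurigenera}

Rao--Tsai \cite{RT22} proved invariance for smooth families all of whose fibers are Moishezon. Li--P\u{a}un--Wang--Zhou \cite{LPWZ26} proved it when the total space is K\"ahler, and Liu--Wan \cite{LW26} extended their result to pairs. Chen--Rao--Wang \cite{CRW26} treated, among other cases, smooth families in which one fiber has nef canonical bundle. The extension of the steps of a minimal model program to a family is due to Koll\'ar \cite{Kol21} for a projective central fiber, and to Hacon--Xie \cite{HX26} for a K\"ahler one. It is the basis of \cite{LR26,HL26}.

Our Proposition~\ref{prop:step} is a version of this extension theorem for contractions that are not assumed projective, and its proof follows \cite[Proposition 2.2]{HL26}. The proof of Theorem~\ref{thm:intro-semiample} combines Levine's cyclic covers with the idea of Cao--P\u{a}un \cite{CP20} that the obstruction is exact for a flat connection and so vanishes once its poles are mild enough. The injectivity statement is used in the manner of Esnault--Viehweg \cite{EV92}.

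\subsection*{Organization}
Section~\ref{sec:prelim} recalls facts on canonical singularities, deformations of contractions and logarithmic forms. Section~\ref{sec:mmp} constructs a family whose central fiber has semiample canonical divisor. Section~\ref{sec:proof} proves the main results.

\section{Preliminaries}\label{sec:prelim}

Varieties are reduced and irreducible complex spaces. For a flat proper morphism $\pi\colon\cX\to\Delta$ we write $X=X_0$ and $n=\dim X$, and $t$ is the coordinate on $\Delta$. We shrink $\Delta$ around $0$ without further mention. Equalities involving canonical divisors stand for the corresponding natural isomorphisms of $\Q$-line bundles.

\subsection{Canonical singularities and plurigenera}

If $X$ has canonical singularities and $\mu\colon\widetilde X\to X$ is a resolution, then $\mu_*\omega_{\widetilde X}^{\otimes m}=\omega_X^{[m]}$. Hence pluricanonical forms pull back under dominant generically finite meromorphic maps between compact varieties with canonical singularities, and bimeromorphic varieties of this kind have the same plurigenera.

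\begin{lemma}\label{lem:canonical}
Let $\pi\colon\cX\to\Delta$ be flat and proper, and let $X$ be a variety with canonical singularities.
\begin{enumerate}[label=(\roman*)]
\item $K_\cX$ is $\Q$-Cartier, and $\cX$ and all the fibers $X_t$ are varieties with canonical singularities.
\item For every $j\ge1$ the sheaf $\cF_j=\omega_{\cX/\Delta}^{[j]}$ is flat over $\Delta$, and $\cF_j|_{X_t}\cong\omega_{X_t}^{[j]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite{Kaw99} and \cite[VI.5.2]{Nak04}. For (ii), the sheaf $\cF_j$ is torsion free, hence flat over $\Delta$. It is Cohen--Macaulay by \cite[Corollary 5.25]{KM98}, and so its restriction to $X_t$ satisfies $S_2$. This restriction agrees with $\omega_{X_t}^{[j]}$ on the smooth locus of $X_t$, along which $\pi$ is smooth. Therefore the two sheaves agree everywhere.
\end{proof}

\begin{lemma}\label{lem:nef}
Under Assumption~\ref{ass}, let $X$ be a variety in class $\mathcal C$ with canonical singularities and $\kappa(X)\ge0$. If $K_X\cdot C\ge0$ for every compact curve $C\subset X$, then $K_X$ is semiample.
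\end{lemma}

\begin{proof}
Apply Assumption~\ref{ass} to a K\"ahler resolution of $X$, and let $M$ be the resulting model. It has terminal singularities. Choose a common resolution $p\colon V\to X$, $q\colon V\to M$ with $q$ projective, and write
\[
K_V=p^*K_X+E_1=q^*K_M+E_2,
\]
where $E_1\ge0$ is $p$-exceptional and $E_2\ge0$ is $q$-exceptional. For $m$ sufficiently divisible, the fixed part of $|mK_V|$ equals $mE_2$ and contains $mE_1$. So $E=E_2-E_1$ is effective and $q$-exceptional. For a curve $C$ contracted by $q$ we have $E\cdot C=p^*K_X\cdot C\ge0$. The negativity lemma gives $E=0$. Thus $p^*K_X=q^*K_M$ is semiample, and so is $K_X$.
\end{proof}

\subsection{Deforming contractions}

\begin{lemma}\label{lem:contraction}
Let $\pi\colon\cX\to\Delta$ be as in Lemma~\ref{lem:canonical}, and let $f\colon X\to Z$ be a proper bimeromorphic morphism onto a normal space. Suppose that
\begin{enumerate}[label=(\roman*)]
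\item either $R^1f_*\cO_X=0$,
\item or $f$ is an isomorphism over the complement of a finite subset of $Z$.
\end{enumerate}
Then there is a proper bimeromorphic morphism $h\colon\cX\to\cZ$ over $\Delta$, with $\cZ$ normal, which is an isomorphism near the general point of $X$, and such that $h|_X$ is the composite of $f$ with a finite map $Z\to\cZ$.
\end{lemma}

\begin{proof}
In case (i), \cite[Proposition 11.4]{KM92} extends $f$ to a morphism from $\cX$ onto a flat deformation $\cZ$ of $Z$. This morphism has the stated properties.

In case (ii), let $\Sigma$ be the exceptional locus of $f$. It has a strongly pseudoconvex neighbourhood in $X$ whose positive-dimensional compact subvarieties all lie in $\Sigma$. By \cite{Rie76} there is a neighbourhood $\Omega$ of $\Sigma$ in $\cX$, meeting $X$ inside that neighbourhood, such that $\Omega\to\Delta$ is a $1$-convex map. By \cite{KS71}, $\Omega$ is then holomorphically convex, and the union of its positive-dimensional compact subvarieties is proper over $\Delta$. The Remmert reduction of $\Omega$ therefore glues with the identity map outside this union to a proper bimeromorphic morphism $h\colon\cX\to\cZ$. Its target is normal, and its restriction to $X$ has the same fibers as $f$. Since $Z$ is normal, $h|_X$ factors through $f$, and the induced map $Z\to\cZ$ is finite.
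\end{proof}

In case (ii) the central fiber of $\cZ$ may be non-normal. This will not matter.

\subsection{Logarithmic forms}

Let $V$ be a compact K\"ahler manifold of dimension $n$, and let $E$ be a reduced divisor with simple normal crossings. By Deligne's theorem \cite{Del71}, whose proof applies to K\"ahler manifolds, the spectral sequence
\[
H^q\bigl(V,\Omega^p_V(\log E)\bigr)\Longrightarrow H^{p+q}(V\setminus E,\C)
\]
degenerates at the first page. Since $\Omega^n_V(\log E)$ is the last term of the complex, the natural map
\begin{equation}\label{eq:deligne}
H^1\bigl(V,\Omega^n_V(\log E)\bigr)\longrightarrow H^{n+1}(V\setminus E,\C)\quad\text{is injective.}
\end{equation}

\section{A minimal model program along the base locus}\label{sec:mmp}

Call two flat proper families over $\Delta$ \emph{equivalent} if their central fibers are varieties with canonical singularities and their fibers over $t$ are bimeromorphic for all $t$ near $0$, including $t=0$. By Lemma~\ref{lem:canonical}, equivalent families have the same plurigenera near $0$. The goal of this section is the following reduction.

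\begin{theorem}\label{thm:model}
Under the hypotheses of Theorem~\ref{thm:intro-main}, suppose that $\kappa(X)\ge0$. Then $\cX$ is equivalent to a family whose central fiber has semiample canonical divisor.
\end{theorem}

For a proper bimeromorphic morphism $f\colon X\to Z$ from a variety with canonical singularities, the \emph{relative canonical model} is
\[
X^+=\Proj_Z\bigoplus_{m\ge0}f_*\omega_X^{[m]}.
\]
It exists even if $f$ is not projective. Indeed, locally on $Z$ one can replace $X$ by a resolution that is projective over $Z$. This does not change the algebra, which is therefore locally finitely generated by \cite{Fuj22,DHP22}. The divisor $K_{X^+}$ is ample over $Z$, and $X\dashrightarrow X^+$ extracts no divisor. On a common resolution, the pullback of $K_X$ minus the pullback of $K_{X^+}$ is effective and exceptional over $X^+$.

\begin{proposition}\label{prop:step}
In the situation of Lemma~\ref{lem:contraction}, the family $\cX$ is equivalent to a family whose central fiber is the relative canonical model of $f$.
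\end{proposition}

\begin{proof}
Let $h\colon\cX\to\cZ$ be given by Lemma~\ref{lem:contraction}. The total space $\cX$ has canonical singularities, so $h$ has a relative canonical model $\cX^+$. It is normal, and it is flat and proper over $\Delta$. The map $\cX\dashrightarrow\cX^+$ extracts no divisor and is an isomorphism near the general point of $X$. Hence the central fiber $T$ of $\cX^+$ is a reduced prime Cartier divisor, bimeromorphic to $X$.

Choose a common resolution $p\colon\cV\to\cX$, $q\colon\cV\to\cX^+$ on which the strict transform $V$ of $X$ is smooth. Since $p^*X=q^*T$, we have
\begin{equation}\label{eq:compare}
p^*(K_\cX+X)=q^*(K_{\cX^+}+T)+E,
\end{equation}
where $E\ge0$ is $q$-exceptional. The pair $(\cX,X)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM98}. By \eqref{eq:compare} the pair $(\cX^+,T)$ is plt as well, so $T$ is normal \cite[Proposition 5.51]{KM98}. As $T$ is also Cartier, $(K_{\cX^+}+T)|_T=K_T$.

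Let $a\colon V\to X$ and $b\colon V\to T$ be the induced maps, and write $K_V=a^*K_X+G$ with $G\ge0$. Restricting \eqref{eq:compare} to $V$ gives
\[
K_V=b^*K_T+G+E|_V.
\]
The divisor $G+E|_V$ is effective, and it is the discrepancy divisor of $b$. Thus $T$ has canonical singularities. The map $T\to\cZ$ factors through $Z$, which is the normalization of its image, and $K_T$ is ample over $Z$. Since $X$ and $T$ have the same pluricanonical forms over every open subset of $Z$, it follows that $T$ is the relative canonical model of $f$.

Finally, the fibers of both families are irreducible by Lemma~\ref{lem:canonical}. For small $t$ they meet the open set on which $\cX\dashrightarrow\cX^+$ is an isomorphism. They are therefore bimeromorphic.
\end{proof}

We next transplant a minimal model program from a K\"ahler manifold to $X$.

\begin{proposition}\label{prop:transplant}
Under Assumption~\ref{ass}, let $X$ be a compact variety with canonical singularities and $\kappa(X)\ge0$. Let $W$ be a connected component of $\B(K_X)$ along which $X$ is K\"ahler. Then there is a chain of proper bimeromorphic morphisms of normal compact varieties
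\[
X=X^0\xrightarrow{\ f_0\ }Z^0\longleftarrow X^1\xrightarrow{\ f_1\ }Z^1\longleftarrow\cdots\longleftarrow X^r
\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $X^i$ has canonical singularities, $R^1(f_i)_*\cO_{X^i}=0$, and $X^{i+1}$ is the relative canonical model of $f_i$.
\item All the maps are isomorphisms on $X\setminus W$, so that $X^i=(X\setminus W)\sqcup W_i$ with $W_i$ compact.
\item $K_{X^r}\cdot C\ge0$ for every compact curve $C\subset W_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1. Let $Y\dashrightarrow X$ be as in Definition~\ref{def}. Choose an open neighbourhood $N$ of $W$ which is identified with an open subset of $Y$ and satisfies $N\cap\B(K_X)=W$. Put $U=N\setminus W$ and $W'=Y\setminus N$. Then
\[
Y=W\sqcup U\sqcup W',
\]
with $W$ and $W'$ compact. Pluricanonical forms pull back from $X$ to $Y$. Hence $\kappa(Y)\ge0$ and $\B(K_Y)\cap U=\emptyset$. By Assumption~\ref{ass} there is a minimal model program
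\[
Y=Y^0\xrightarrow{\ \varphi_0\ }T^0\longleftarrow Y^1\xrightarrow{\ \varphi_1\ }T^1\longleftarrow\cdots\longleftarrow Y^r
\]
with $K_{Y^r}$ semiample. Each $Y^i$ is terminal. Each $\varphi_i$ is projective with connected fibers, and $-K_{Y^i}$ is $\varphi_i$-ample. The variety $Y^{i+1}$ is the relative canonical model of $\varphi_i$; it equals $T^i$ for a divisorial contraction. By relative Kawamata--Viehweg vanishing, $R^1(\varphi_i)_*\cO_{Y^i}=0$.

Step 2. We show by induction that the program is an isomorphism on $U$ and that
\[
Y^i=W_i\sqcup U\sqcup W_i'
\]
with $W_i$ and $W_i'$ compact, starting from $W_0=W$ and $W_0'=W'$. Assume this for the index $i$. The varieties $Y^i$ and $Y$ have the same pluricanonical forms, so $\B(K_{Y^i})\cap U=\emptyset$. Every positive-dimensional fiber of $\varphi_i$ is covered by $K_{Y^i}$-negative curves, and hence lies in $\B(K_{Y^i})\subset W_i\sqcup W_i'$. Being connected, it lies in just one of these two sets. Therefore $\varphi_i$ is an isomorphism on $U$, and
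\[
T^i=\varphi_i(W_i)\sqcup U\sqcup\varphi_i(W_i').
\]
The map $Y^{i+1}\to T^i$ is an isomorphism over $U$. We let $W_{i+1}$ and $W'_{i+1}$ be the preimages of $\varphi_i(W_i)$ and $\varphi_i(W_i')$.

Step 3. By Step 2, the program restricts to a chain of proper modifications between the open subsets $W_i\cup U\subset Y^i$ and $\varphi_i(W_i)\cup U\subset T^i$. The chain starts with $N$, and each of its maps is the identity outside a compact set. We may therefore glue these open subsets to $X\setminus W$ along $U$. This gives normal compact varieties $X^i$ and $Z^i$, and maps satisfying (ii). The assertions in (i) are local on $Z^i$. They are clear over $X\setminus W$, and they hold over $\varphi_i(W_i)\cup U$ by Step 1. Finally, a neighbourhood of $W_r$ in $X^r$ is an open subset of $Y^r$, and $K_{Y^r}$ is semiample. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
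Let $W$ be a connected component of $\B(K_X)$ of type (b). Apply Proposition~\ref{prop:transplant} to $W$, and then apply Proposition~\ref{prop:step} to $f_0,\dots,f_{r-1}$ in turn. This gives an equivalent family with central fiber $X^r$.

The map $X\dashrightarrow X^r$ is bimeromorphic and is an isomorphism on $X\setminus W$. Hence the other components of $\B(K_X)$ are connected components of $\B(K_{X^r})$, and $X^r$ is K\"ahler along those of type (b). The set $\Sigma$ is still exceptional, since this depends only on a neighbourhood of $\Sigma$. We can therefore repeat the construction for each of the finitely many original components of type (b). After that we apply Proposition~\ref{prop:step} to the contraction of $\Sigma$.

Let $X'$ be the central fiber of the resulting family. It contains $X\setminus(\B(K_X)\cup\Sigma)$ as an open subset disjoint from $\B(K_{X'})$, so $K_{X'}$ is nonnegative on every curve meeting this subset. Any other irreducible curve lies in one of the sets $W_r$, or lies over a point of the image of $\Sigma$. In the first case $K_{X'}$ is nonnegative on it by Proposition~\ref{prop:transplant}(iii). In the second case $K_{X'}$ is positive on it by relative ampleness. By Lemma~\ref{lem:nef}, $K_{X'}$ is semiample.
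\end{proof}

\section{Invariance of plurigenera}\label{sec:proof}

\subsection{Central fibers with semiample canonical divisor}

This subsection does not use Assumption~\ref{ass}.

\begin{theorem}\label{thm:semiample}
Let $\pi\colon\cX\to\Delta$ be flat and proper. Suppose that $X$ is a variety in class $\mathcal C$ with canonical singularities and that $K_X$ is semiample. Then for every $j\ge1$, every section of $\omega_X^{[j]}$ extends to a section of $\omega_{\cX/\Delta}^{[j]}$ near $X$, and $P_j(X_t)$ is constant near $0$.
\end{theorem}

Put $A_k=\C[t]/(t^k)$. A \emph{lift modulo $t^k$} of $u\in H^0(X,\omega_X^{[j]})$ is a section of $\cF_j/t^k\cF_j$ that restricts to $u$.

Choose $m\ge2$ such that $\omega_X^{[m]}$ is invertible and globally generated. Let $s$ be a general section of it and let $D$ be the divisor of $s$, which may be empty. By Bertini's theorem on a log resolution of $X$, the divisor $D$ is reduced and the pair $(X,D)$ is log canonical.

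\begin{proposition}\label{prop:lifting}
Let $k\ge1$, and let $u_k$ be a lift modulo $t^k$ of $u\in H^0(X,\omega_X^{[j]})$. Then $u_k$ extends to a lift modulo $t^{k+1}$ in each of the following cases:
\begin{enumerate}[label=(\arabic*)]
\item $j=m$ and $u=s$;
\item $2\le j\le m$, and $s$ has a lift $s_{k+1}$ modulo $t^{k+1}$;
\item $j=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an open cover $\{N_\alpha\}$ of $X$ and sections $\widetilde u_\alpha$ of $\cF_j/t^{k+1}\cF_j$ on $N_\alpha$ that extend $u_k$. By Lemma~\ref{lem:canonical}(ii),
\[
\widetilde u_\beta-\widetilde u_\alpha=t^kc_{\alpha\beta}
\]
for a cocycle $\{c_{\alpha\beta}\}$ with values in $\omega_X^{[j]}$. We must show that it is a coboundary. We first treat cases (1) and (2).

Step I. We show that the obstruction vanishes in de Rham cohomology. Let $U$ be the \'etale cyclic cover of degree $m$ of $X\setminus(D\cup\Sing X)$ obtained by taking the $m$-th root of $s$. It may be disconnected. It carries a nowhere vanishing holomorphic $n$-form $\sigma$ with $\sigma^m=s$. Since $\pi$ is smooth along the smooth locus of $X$, the family induces smooth deformations $U_\ell$ of $U$ over $A_\ell$ for all $\ell$. Any local lift of $s$ modulo $t^\ell$ has a unique $m$-th root on $U_\ell$ that restricts to $\sigma$.

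Define a relative $n$-form $\eta$ on $U_k$, and local extensions $\eta_\alpha$ of it to $U_{k+1}$, by
\[
\begin{aligned}
\eta&=u_k^{1/m}, & \eta_\alpha&=\widetilde u_\alpha^{\,1/m} &&\text{in case (1)},\\
\eta&=u_k\,s_{k+1}^{(1-j)/m}, & \eta_\alpha&=\widetilde u_\alpha\,s_{k+1}^{(1-j)/m} &&\text{in case (2)}.
\end{aligned}
\]
Then
\[
\eta_\beta-\eta_\alpha=e\,t^k\gamma_{\alpha\beta},\qquad \gamma_{\alpha\beta}:=c_{\alpha\beta}\,\sigma^{1-j},
\]
where $e=1/m$ in case (1) and $e=1$ in case (2). So $e[\gamma]\in H^1(U,\Omega^n_U)$ is the image of $\eta$ under the connecting map of the degree $n$ part of the exact sequence
\[
0\longrightarrow\Omega^\bullet_U\xrightarrow{\ t^k\ }\Omega^\bullet_{U_{k+1}/A_{k+1}}\longrightarrow\Omega^\bullet_{U_k/A_k}\longrightarrow0 .
\]
By the relative Poincar\'e lemma, this sequence of complexes resolves the sequence of constant sheaves $0\to\C\to A_{k+1}\to A_k\to0$. The terms of degree $n$ form subcomplexes, so we obtain a square of maps, commutative up to sign,
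\[
\begin{array}{ccc}
H^0(U_k,\Omega^n_{U_k/A_k})&\longrightarrow&H^1(U,\Omega^n_U)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^n(U,A_k)&\longrightarrow&H^{n+1}(U,\C).
\end{array}
\]
The sequence of constant sheaves splits over $\C$, so the lower map is zero. Hence $[\gamma]$ maps to zero in $H^{n+1}(U,\C)$.

Step II. We show that $\gamma$ is a coboundary of logarithmic forms. Let $\overline U\to X$ be the normal finite cyclic cover that extends $U$. It lies in class $\mathcal C$, being finite over $X$. Choose a modification $V\to\overline U$ from a compact K\"ahler manifold, possibly disconnected, such that the union of its exceptional locus and of the preimage of $\overline U\setminus U$ is a divisor $E$ with simple normal crossings. Let $\rho\colon V\to X$ be the induced map. Then $V\setminus E$ is an open subset of $U$, and $\rho(E)$ is contained in the union of $D$ and a closed analytic subset of codimension at least two.

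Let $c$ be a local section of $\omega_X^{[j]}$, and let $\theta$ be a local generator of $\omega_X^{[m]}$. Write $s=f\theta$ and $c^m=g\theta^j$ with $f$ and $g$ holomorphic. Then
\[
\bigl(c\,\sigma^{1-j}\bigr)^m=g\,f^{\,m+1-j}\cdot\frac{\theta}{f^m}.
\]
Here $\theta/f^m$ generates $\cO_X(m(K_X+D))$. Since $(X,D)$ is log canonical, and since logarithmic pluricanonical forms pull back to logarithmic ones, its pullback to $V$ has poles of order at most $m$ along $E$. As $j\le m$, the $n$-form $c\,\sigma^{1-j}$ has at most simple poles along $E$.

Thus $\gamma$ is a cocycle for the cover $\{\rho^{-1}N_\alpha\}$ with values in $\Omega^n_V(\log E)$. Its image in $H^{n+1}(V\setminus E,\C)$ is zero by Step I. By \eqref{eq:deligne}, its class in $H^1(V,\Omega^n_V(\log E))$ is zero. The first \v{C}ech cohomology group of any open cover injects into sheaf cohomology, so
\[
\gamma_{\alpha\beta}=\tau_\beta-\tau_\alpha,\qquad \tau_\alpha\in H^0\bigl(\rho^{-1}N_\alpha,\Omega^n_V(\log E)\bigr).
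\]

Step III. We descend to $X$. Put
\[
w_\alpha=\frac1m\Tr\bigl(\sigma^{j-1}\tau_\alpha\bigr),
\]
where $\Tr$ is the sum over the $m$ sheets of the cover. This is a holomorphic $j$-canonical form on $N_\alpha\setminus\rho(E)$, and $w_\beta-w_\alpha=c_{\alpha\beta}$.

Near a general point of a component of $D$, choose coordinates $x_1,\dots,x_n$ with $s=\varepsilon^m x_1\,(dx)^m$, where $\varepsilon$ is a unit and $dx=dx_1\wedge\dots\wedge dx_n$. There $V$ is given by $y^m=x_1$, and $\sigma=\varepsilon y\,dx$. Since $dx_1/x_1=m\,dy/y$, we can write $\tau_\alpha=a\,dx/x_1$ with $a$ holomorphic on $V$. Hence
\[
\sigma^{j-1}\tau_\alpha=\frac{a\,\varepsilon^{j-1}y^{j-1}}{x_1}\,(dx)^j .
\]
As $j\ge2$, the numerator vanishes along $y=0$, so its trace is divisible by $x_1$. Thus $w_\alpha$ is holomorphic outside a subset of codimension at least two. It is therefore a section of the reflexive sheaf $\omega_X^{[j]}$, and $\{c_{\alpha\beta}\}$ is a coboundary.

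In case (3) no cover is needed. Take for $U$ the smooth locus of $X$, and put $\overline U=X$, $\eta=u_k$ and $\gamma_{\alpha\beta}=c_{\alpha\beta}$. Step I applies as before. The forms $\gamma_{\alpha\beta}$ are holomorphic on $V$ because $X$ has canonical singularities, so Step II gives the forms $\tau_\alpha$. Now $\rho(E)$ has codimension at least two, and so the $\tau_\alpha$ are sections of $\omega_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semiample}]
Fix $j$, and choose $m\ge\max(j,2)$ and $s$ as above. By case (1) of Proposition~\ref{prop:lifting}, $s$ lifts modulo every power of $t$. By case (2) or (3), so does every $u\in H^0(X,\omega_X^{[j]})$.

Let $R$ be the stalk of $R^1\pi_*\cF_j$ at $0$, and let $\delta(u)\in R$ be the image of $u$ under the connecting map of
\[
0\longrightarrow\cF_j\xrightarrow{\ t\ }\cF_j\longrightarrow\omega_X^{[j]}\longrightarrow0.
\]
If $u$ lifts modulo $t^k$, then $\delta(u)\in t^{k-1}R$. The module $R$ is finitely generated over $\C\{t\}$ by Grauert's theorem, so $\delta(u)=0$ by Krull's intersection theorem. Hence $u$ extends to a neighbourhood of $X$.

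The extensions of a basis remain linearly independent on nearby fibers, so $P_j(X_t)\ge P_j(X)$ for small $t$. The opposite inequality follows from Lemma~\ref{lem:canonical}(ii) and upper semicontinuity.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:intro-main}, for every $m\ge1$ the function $t\mapsto P_m(X_t)$ is constant near $0$.
\end{theorem}

\begin{proof}
If $P_m(X)=0$, the assertion follows from Lemma~\ref{lem:canonical}(ii) and upper semicontinuity. Otherwise $\kappa(X)\ge0$, and Theorem~\ref{thm:model} gives an equivalent family $\cX'$ with $K_{X'_0}$ semiample. The variety $X'_0$ has canonical singularities and is bimeromorphic to $X$, so it lies in class $\mathcal C$. By Theorem~\ref{thm:semiample}, for small $t$,
\[
P_m(X_t)=P_m(X'_t)=P_m(X'_0)=P_m(X_0).
\]
Assumption~\ref{ass} was applied only to K\"ahler manifolds with a dominant generically finite meromorphic map to $X$. If $X$ is of general type, these manifolds are of general type, hence projective, and the assumption holds for them by \cite{BCHM10}.
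\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transition}]
Since $K_Y=\mu^*K_{X_0}$, the variety $X_0$ has canonical singularities and $\B(K_Y)=\mu^{-1}\B(K_{X_0})$. By hypothesis $\mu$ is an isomorphism over a neighbourhood of $\B(K_{X_0})$, so $X_0$ is K\"ahler along this set. Theorem~\ref{thm:main} with $\Sigma=\emptyset$ gives $P_m(X_t)=P_m(X_0)=P_m(Y)$ for small $t$.
\end{proof}

\begin{remark}
The conclusion of Theorem~\ref{thm:main} also holds if $X_0$ has canonical singularities and admits a bimeromorphic morphism $f$ onto a variety $Z$ that satisfies the hypotheses imposed on the central fiber there. Indeed, both varieties have rational singularities, so $R^1f_*\cO_{X_0}=0$, and the relative canonical model of $f$ is $Z$. Proposition~\ref{prop:step} then applies. This covers all smooth modifications of compact K\"ahler manifolds, such as Hironaka's non-K\"ahler threefolds.
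\end{remark}

\begin{remark}\label{rem:limits}
The conditions on the base locus are used only to produce the contractions to which Proposition~\ref{prop:step} is applied. For an arbitrary $X_0$ in class $\mathcal C$, a K\"ahler modification may have to blow up a subvariety of $\B(K_{X_0})$ that does not deform with $X_0$. The minimal model program of the modification then need not split as in Step 2 of Proposition~\ref{prop:transplant}, and our argument gives no information. Conjecture~\ref{conj} remains open in this generality.
\end{remark}

\end{document}
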